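\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Sing}{Sing}
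\DeclareMathOperator{\dv}{div}

\title[Finite abelian groups acting on threefolds]
{Finite abelian groups acting on rationally connected threefolds: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loginov proved that a finite abelian group acting faithfully on a rationally
connected threefold is of product type, is of K3 type, or acts on a
$G\QQ$-Fano threefold with empty anti-canonical system. We give a short proof
of this theorem, based on a congruence for Euler characteristics, the
holomorphic Lefschetz formula, and a count of pointwise fixed divisors. The
proof shows directly that one of the first two alternatives always holds, and
it recovers the complete list of the groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, the ground field is $\CC$. This paper concerns the following
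problem, posed in \cite{Lo24}.

\begin{question}\label{question}
Given $n$, what are the finite abelian subgroups of $\Bir(X)$, where $X$ runs
over rationally connected varieties of dimension $n$?
\end{question}

For $n\leq 2$, such varieties are rational, so the question is about the
Cremona group $\Cr_n(\CC)=\Bir(\PP^n)$. Let us write $(d_1,\ldots,d_s)$ for
$\ZZ/d_1\times\cdots\times\ZZ/d_s$. The answer for curves is classical, and the
answer for surfaces is due to Blanc.

\begin{proposition}\label{prop-curves}
The finite abelian subgroups of $\Cr_1(\CC)$ are, up to isomorphism, the cyclic
groups and $(2,2)$.
\end{proposition}

\begin{thm}[\cite{Bl07}]\label{thm-surfaces}
The finite abelian subgroups of $\Cr_2(\CC)$ are, up to isomorphism,
\[
(a,b),\quad (2,2,2a),\quad (2,4,4),\quad (3,3,3),\quad (2,2,2,2),
\qquad\text{where } a,b\geq 1.
\]
\end{thm}

In higher dimensions, the first results were about $p$-groups. Prokhorov
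\cite{Pr11,Pr14} bounded the rank of elementary abelian $p$-groups acting on
rationally connected threefolds. Building on \cite{Ha19,Xu20}, Koll\'ar and
Zhuang \cite[Corollary~11]{KZ24} showed that an abelian $p$-group acting
faithfully on a rationally connected $n$-fold has rank at most $pn/(p-1)$.

Following \cite{Lo24}, call a finite abelian group $G$ a group of
\emph{product type} if it is isomorphic to the product of a subgroup of
$\Cr_1(\CC)$ and a subgroup of $\Cr_2(\CC)$. Call it a group of \emph{K3 type}
if there is a $G\QQ$-Fano threefold $X$ (see Section~\ref{subsec-mfs}) with a
$G$-invariant K3 surface $S\in|-K_X|$. Here a K3 surface is a normal projective
surface with at worst du Val singularities, $K_S\sim0$, and
$\mathrm{H}^1(S,\OO_S)=0$. Our aim is a short proof of the main theorem of
\cite{Lo24}.

\begin{thm}[{\cite[Theorem~1.7]{Lo24}}]\label{thm-main}
Let $G$ be a finite abelian subgroup of $\Bir(X)$, where $X$ is a rationally
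connected threefold. Then at least one of the following holds:
\begin{enumerate}
\item $G$ is of product type;
\item $G$ is of K3 type;
\item $G$ acts faithfully on a $G\QQ$-Fano threefold with empty anti-canonical
system, and every $G\QQ$-Mori fiber space with a faithful action of $G$ whose
total space is a rationally connected threefold is a Fano threefold of this
kind.
\end{enumerate}
\end{thm}

The proof in \cite{Lo24}, the only one we know, takes an invariant member
$S\in|-K_X|$ on a Fano model and goes through the possible singularities of
$(X,S)$. It uses lc centers, simple elliptic and cusp singularities, dual
complexes, and the list of non-Gorenstein terminal points. The groups of K3
type were then classified by Loginov, Pinardin, and Zhang \cite{LPZ25}. The
third case was settled by Loginov \cite{Lo26}, using baskets of singularities
and bi-anti-canonical pencils. To state the outcome, let
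$d_1\mid\cdots\mid d_s$ be the invariant factors of $G$, and define its
\emph{complexity} as in \cite{Lo26}:
\[
c(G)=\sum_{i=1}^s\Bigl(1-\frac1{d_i}\Bigr).
\]

\begin{thm}[{\textit{cf.} \cite[Theorems~1.2 and~1.5]{Lo26}}]
\label{thm-complexity}
Under the assumptions of Theorem~\ref{thm-main}, we have $c(G)\leq3$. Hence
$G$ is of product type or is one of the groups
\begin{equation}\label{eq-four}
(4,4,4,4),\quad (2,6,6,6),\quad (3,3,6,6),\quad (2,4,8,8).
\end{equation}
\end{thm}

In \cite{Lo26}, this result depends on Theorem~\ref{thm-main} and on
\cite{LPZ25}. We reverse the order: we prove Theorem~\ref{thm-complexity}
directly, assuming no result of these three papers, and deduce
Theorem~\ref{thm-main}. (We do not re-prove the birational uniqueness of the
actions of the groups \eqref{eq-four}, which is also shown in \cite{Lo26}.)
Part of the argument works in every dimension.

\begin{thm}\label{thm-all-dim}
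Let $X$ be a rationally connected variety, and let $G\subset\Bir(X)$ be the
product of a finite abelian $p$-group and a cyclic group of order prime to $p$.
Then $c(G)\leq\dim X$.
\end{thm}

For $G=(\ZZ/p)^s$, this is the bound of Koll\'ar and Zhuang. The general
statement appears to be new; it answers \cite[Question~1.8]{Lo26} for these
groups.

\subsubsection*{Our approach}
Complexity is subadditive in extensions (Section~\ref{sec-product}), so only
Fano threefolds need attention. Let $P$ be the $p$-part of $G$, and let
$g\in G$ have order prime to $p$. In Section~\ref{sec-euler}, we show that $g$
fixes pointwise a $P$-invariant subvariety $F$ on which $P$ acts through a
group of complexity at most $\dim F$. If $P$ has rank at least $4$, this forces
many divisors to be fixed pointwise by elements of $G$. On the other hand, the
invariant Picard number is $1$, so there are few such divisors
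(Section~\ref{sec-mirrors}). Section~\ref{sec-fano} compares these two facts.
The singular points are handled by one lemma in Section~\ref{sec-terminal}.

Several ingredients have earlier sources. The reduction to Fano threefolds and
the examples in Section~\ref{sec-k3} come from \cite{Lo24}.
Lemma~\ref{lem-terminal}(2) adapts arguments of \cite{Pr11,Pr14} and
\cite[Section~7]{Lo24}. The two elementary lemmas of Section~\ref{sec-product}
appear in \cite[Section~3]{Lo26}. The use of divisibility of Euler
characteristics goes back to \cite{Ha19,Xu20,KZ24}. Our congruence combines the
standard eigensheaf decomposition of an abelian cover (see \cite{Pa91}) with a
computation in the style of the Chevalley--Warning theorem and of Olson
\cite{Ol69}.

\section{Preliminaries}

Varieties are irreducible, and they are projective unless they are germs. Our
reference for the minimal model program is \cite{KM98}.

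\subsection{Finite abelian groups}
The letter $G$ always denotes a finite abelian group, written additively. We
write $\rr(G)$ for its rank, that is, the least number of generators. For a
prime $p$, we write $G[p]$ for the subgroup killed by $p$, and put
$\rr_p(G)=\dim_{\FF_p}G[p]$. Thus $c(G)\leq\rr(G)=\max_p\rr_p(G)$.

\subsection{Mori fiber spaces}\label{subsec-mfs}
Let $G$ act faithfully on a terminal variety $X$ whose invariant Weil divisors
are $\QQ$-Cartier. An equivariant contraction $X\to Z$ is a
\emph{$G\QQ$-Mori fiber space} if $\dim Z<\dim X$, $\rho^G(X/Z)=1$, and $-K_X$
is relatively ample. When $Z$ is a point, $X$ is a \emph{$G\QQ$-Fano variety}.
By equivariant resolution and the equivariant minimal model program, a
rationally connected threefold with a finite group $G$ of birational
automorphisms is equivariantly birational to a $G\QQ$-Mori fiber space; see
\cite{Pr21}.

Smooth rationally connected varieties satisfy
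\begin{equation}\label{eq-acyclic}
\mathrm{H}^i(X,\OO_X)=0\quad\text{for all } i>0.
\end{equation}
So do terminal Fano varieties and their resolutions, by Kawamata--Viehweg
vanishing and the rationality of terminal singularities. Hence on a terminal
Fano variety $X$, the group $\Cl(X)$ is finitely generated, and numerically
trivial $\QQ$-Cartier divisors are torsion.

\subsection{Group actions on algebraic varieties}
Let $G$ act faithfully on $X$. We write $G_x$ for the stabilizer of a point
$x$, and $G|_F$ for the image of $G$ in $\Aut(F)$ when $F$ is an invariant
subvariety. Near a smooth point $x$, the action of $G_x$ is diagonal in
suitable analytic coordinates. Therefore fixed loci are smooth, as schemes,
outside $\Sing(X)$. Also, a subgroup fixing pointwise a subvariety
$F\not\subset\Sing(X)$ has rank at most $\dim X-\dim F$.

\section{Groups of product type}\label{sec-product}

In this section, we collect the properties of the complexity that we need.

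\begin{lem}\label{lem-subadditive}
For a subgroup $H\subset G$, we have $c(G/H)\leq c(G)\leq c(H)+c(G/H)$.
\end{lem}

\begin{proof}
The invariant factors of $G/H$, padded with ones, divide those of $G$. This
gives the first inequality. Let $a_1\leq\cdots\leq a_s$ be the invariant
factors of $H$ and of $G/H$ taken together. Then $G$ is the cokernel of a
triangular integer matrix whose diagonal entries are the $a_i$ in some order.
Let $d_1\mid\cdots\mid d_s$ be its Smith normal form. The product
$d_1\cdots d_k$ divides all $k\times k$ minors, so
$d_1\cdots d_k\leq a_1\cdots a_k$, with equality for $k=s$. Thus the sequence
$(-\log d_i)$ majorizes $(-\log a_i)$. Karamata's inequality for the convex
function $\exp$ gives $\sum1/d_i\geq\sum1/a_i$, which is the second inequality.
\end{proof}

\begin{lem}\label{lem-list}
If $c(G)\leq1$, then $G$ is cyclic or $G\simeq(2,2)$. If $c(G)\leq3$, then $G$
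is of product type or is one of the groups \eqref{eq-four}.
\end{lem}

\begin{proof}
Let $1<d_1\mid\cdots\mid d_s$ be the invariant factors. Each contributes at
least $1/2$ to $c(G)$. This proves the first claim, and gives $s\leq6$ in the
second. Groups with $s\leq3$ are of product type. For $s\geq4$, we solve
$\sum1/d_i\geq s-3$. If $s=4$, then $d_1,d_2$ is one of the pairs $2,2$; $2,4$;
$2,6$; $3,3$; $4,4$. If $s\geq5$, then $d_1=d_2=d_3=2$. Apart from
\eqref{eq-four}, the solutions are
\begin{gather*}
(2,2,2a,2b),\quad(2,4,4,4a),\quad(3,3,3,3a),\quad(2,2,2,2,2a),\\
(2,2,2,4,4),\quad(2,2,2,2,2,2).
\end{gather*}
Deleting the last factor in the first row, or the first two factors in the
second row, leaves a group from Theorem~\ref{thm-surfaces}.
\end{proof}

\section{Group actions and Euler characteristics}\label{sec-euler}

The next proposition is the main new ingredient of the proof.

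\begin{proposition}\label{prop-congruence}
Let a finite abelian $p$-group $P$ act faithfully on a smooth variety $F$ of
dimension $n$. If $c(P)>n$, then $p$ divides $\chi(F,V)$ for every
$P$-equivariant vector bundle $V$.
\end{proposition}

\begin{proof}
\emph{Step $1$. Passing to the quotient.}
By Hilbert's Theorem~90, the generic fiber of $V$ has a basis of invariant
rational sections. It defines an equivariant rational section of the flag
bundle of $V$. After resolving this section equivariantly, the pullback of $V$
has a filtration whose quotients are equivariant line bundles. Euler
characteristics are additive, and they are preserved by birational pullback
between varieties with rational singularities. So we may assume that
$V=\OO_F(D)$ for an invariant Cartier divisor $D$.

Choose a resolution $Y\to F/P$ such that the normalization of $Y$ in $\CC(F)$
is \'etale over the complement of a simple normal crossing divisor. This
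normalization maps birationally to $F$ and has quotient, hence rational,
singularities. Replace $F$ by it. We get a finite quotient map
$\pi\colon F\to Y$ with $Y$ smooth.

Let $d_1\mid\cdots\mid d_s=q$ be the invariant factors of $P$. All ramification
indices of $\pi$ divide $q$, so $D=\pi^*\Delta$ with $q\Delta$ integral. By
Kummer theory, there are functions $u_i\in\CC(F)$ with
$u_i^{d_i}=f_i\in\CC(Y)$ such that the eigenspaces of $P$ in $\CC(F)$ are
$\CC(Y)\,u_1^{a_1}\cdots u_s^{a_s}$ for $0\leq a_i<d_i$. For $f\in\CC(Y)$, the
function $fu_1^{a_1}\cdots u_s^{a_s}$ is a local section of $\OO_F(D)$ exactly
where $\dv f+\Delta+\sum(a_i/d_i)\dv f_i\geq0$. Hence
\[
\pi_*\OO_F(D)\simeq\bigoplus_{a}\OO_Y\Bigl(\Bigl\lfloor\Delta+
\sum_i\frac{a_i}{d_i}\dv f_i\Bigr\rfloor\Bigr).
\]

Write $q\Delta=\sum\delta_jB_j$ and $\dv f_i=\sum\nu_{ij}B_j$, where
$B_1,\ldots,B_m$ are distinct prime divisors, and put
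$N_j(a)=\delta_j+\sum_i\nu_{ij}a_iq/d_i$. By Riemann--Roch,
$\chi(Y,\OO_Y(\sum b_jB_j))$ is an integer-valued polynomial of degree at most
$n$ in the $b_j$. So it is an integer combination of products
$\prod_j\binom{b_j}{k_j}$ with $\sum k_j\leq n$. It is therefore enough to show
that $p$ divides
\begin{equation}\label{eq-sum}
\sum_a\prod_j\binom{\lfloor N_j(a)/q\rfloor}{k_j}
\qquad\text{whenever }\sum_jk_j\leq n.
\end{equation}

\emph{Step $2$. The congruence.}
Let $N=qb+r$ be any integer, with $0\leq r<q$. In $\FF_p[[t]]$, we have
$(1+t)^N=(1+t^q)^b(1+t)^r$, so the coefficient of $t^{qk}$ in $(1+t)^N$ is
$\binom bk$. Put $T_i=\prod_j(1+t_j)^{\nu_{ij}}\in\FF_p[[t_1,\ldots,t_m]]$.
Modulo $p$, the sum \eqref{eq-sum} is then the coefficient of
$\prod t_j^{qk_j}$ in
\[
\sum_a\prod_j(1+t_j)^{N_j(a)}
=\prod_j(1+t_j)^{\delta_j}\prod_i\sum_{a_i=0}^{d_i-1}T_i^{a_iq/d_i}
=\prod_j(1+t_j)^{\delta_j}\prod_i(T_i-1)^{q(1-1/d_i)}.
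\]
Here we used that $1+Z+\cdots+Z^{d-1}=(Z-1)^{d-1}$ in characteristic $p$ when
$d$ is a power of $p$. Every monomial on the right has degree at least
$q\,c(P)>qn\geq\sum qk_j$. So the coefficient is zero.
\end{proof}

\begin{proposition}\label{prop-fixed}
Let $G$ act faithfully on $X$, where $X$ is either a smooth variety satisfying
\eqref{eq-acyclic} or a terminal Fano threefold. Let $P\subset G$ be a
$p$-subgroup, and let $g\in G$ have order prime to $p$. Then $g$ fixes
pointwise a $P$-invariant subvariety $F\subset X$ with $c(P|_F)\leq\dim F$.
\end{proposition}

\begin{proof}
Assume first that $X$ is smooth. Let $m$ be the order of $g$, and put
$R=\ZZ[e^{2\pi i/m},1/m]$. For a component $F$ of the fixed locus of $g$,
decompose the conormal bundle into eigenbundles $N_\zeta$ of $g$, where
$\zeta^m=1$ and $\zeta\neq1$. By \eqref{eq-acyclic}, the holomorphic Lefschetz
formula \cite[Section~4]{AS68} for $\OO_X$ reads
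\begin{equation}\label{eq-lefschetz}
1=\sum_F\int_F\frac{\operatorname{td}(F)}{\lambda_F},\qquad\text{where }
\lambda_F=\prod_\zeta\sum_i(-\zeta)^i\operatorname{ch}(\Lambda^iN_\zeta).
\end{equation}
The degree zero term $\epsilon$ of $\lambda_F$ is a product of numbers
$1-\zeta$. These divide $m$, so $\epsilon$ is a unit in $R$. Since
$\epsilon-\lambda_F$ is nilpotent, $1/\lambda_F$ is a polynomial in $\lambda_F$
with coefficients in $R$. By Riemann--Roch, the contribution of $F$ to
\eqref{eq-lefschetz} is thus an $R$-linear combination of numbers $\chi(F,V)$,
where each $V$ is a tensor product of bundles $\Lambda^iN_\zeta$.

Components in one $P$-orbit contribute equally, and $1\notin pR$. So there are
a $P$-invariant component $F$ and a $P$-equivariant bundle $V$ on $F$ with
$p\nmid\chi(F,V)$. Passing to a direct summand, we may assume that the kernel
of $P\to P|_F$ acts on $V$ by a single character. Extend this character to $P$,
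and twist the action on $V$ by its inverse. Now $V$ is $P|_F$-equivariant, and
Proposition~\ref{prop-congruence} gives $c(P|_F)\leq\dim F$.

If $X$ is a terminal Fano threefold, apply this to an equivariant resolution
that is an isomorphism outside the finite set $\Sing(X)$. The resulting
subvariety maps either birationally onto its image in $X$ or to a point. In
both cases, the image has the required properties.
\end{proof}

\begin{corollary}\label{cor-cyclic}
In the situation of Proposition~\ref{prop-fixed}, we have
$c(P\times\langle g\rangle)\leq\dim X$.
\end{corollary}

\begin{proof}
Passing to a resolution, assume that $X$ is smooth. Let $K$ be the kernel of
$P\to P|_F$. The group $K\times\langle g\rangle$ fixes $F$ pointwise, so its
rank, and hence its complexity, is at most $\dim X-\dim F$. Now apply
Lemma~\ref{lem-subadditive}.
\end{proof}

\section{Terminal singularities}\label{sec-terminal}

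Let $G$ act faithfully on a terminal threefold $X$, and let $x\in X$ be any
point. Let $\wt x\in\wt X$ be the index one cover of the germ $x\in X$. Its
deck group acts freely outside $\wt x$. By Reid's theorem
(\cite{Re83}, \cite[Section~5.3]{KM98}), the germ $\wt X$ is either smooth or
an isolated hypersurface singularity $\{\phi=0\}\subset\CC^4$ with a du Val
hyperplane section. In the latter case, the quadratic part of $\phi$ is
non-zero. It has rank at least $2$ if $\phi$ has no cubic terms, since a square
plus terms of order at least $4$ does not define a du Val point.

The group $\wt G_x$ of all lifts of elements of $G_x$ to $\wt X$ is abelian.
Indeed, let $r$ be the index of $x$, choose $K_X$ invariant, and let $f$ be a
$G_x$-semi-invariant local equation of $rK_X$. The cover is obtained by
adjoining $f^{1/r}$, and each lift multiplies this root by a constant. Thus
$\wt G_x\subset G_x\times\CC^\times$. We may therefore choose coordinates
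$z_1,\ldots,z_N$ in which each $t\in\wt G_x$ acts by $z_i\mapsto t_iz_i$. Here
$N=3$ if $\wt X$ is smooth; otherwise $N=4$, and we take $\phi$ semi-invariant.
A subgroup of $\wt G_x$ fixing a curve of $\wt X$ pointwise meets the deck
group trivially, so it embeds into $G_x$.

\begin{defin}\label{def-planar}
A group $H$ with $2G_x\subset H\subset G_x$ is \emph{planar at $x$} if it is
the image of a subgroup $\wt H\subset\wt G_x$ such that, in suitable
coordinates as above,
\begin{itemize}
\item the equations $z_1=z_2=0$ define a curve on $\wt X$;
\item if $t\in\wt H$ has $t_1=1$ or $t_2=1$, then $t_i=1$ for all $i\geq3$.
\end{itemize}
\end{defin}

In this case, $t\mapsto(t_1,t_2)$ is injective on $\wt H$, so $\rr(H)\leq2$.
Note also that $H$ contains all elements of odd order of $G_x$.

\begin{example}\label{ex-curve}
A general point $x$ of a curve $F\subset X$ is smooth on $X$, and $G_x$ fixes
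$F$ pointwise. So $G_x$ fixes a coordinate $z_3$, and it is planar at $x$.
\end{example}

\begin{lem}\label{lem-terminal}
Let $p$ be a prime.
\begin{enumerate}
\item If $p$ is odd and $\rr_p(G_x)\geq3$, then a subgroup
$(\ZZ/p)^2\subset G_x$ fixes a curve pointwise.
\item If $\rr_p(G_x)\geq4$, then $p=2$, $\rr(G_x)=4$, and $2G_x$ is planar at
$x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $B\simeq(\ZZ/p)^3$ in $\wt G_x$, and suppose that no subgroup of
rank $2$ in $B$ fixes a curve of $\wt X$ pointwise. Then no coordinate axis
lies on $\wt X$. So $N=4$, and $\phi$ contains a power of each variable. Every
two-dimensional coordinate plane contains a curve of $\wt X$, so the weights of
any two coordinates are linearly independent characters of $B$. The weight of
$\phi$ is a multiple of each of these weights, so it is trivial. But no
quadratic monomial has trivial weight, a contradiction.

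(2) Here $N=4$, $\rr(G_x)=4$, and $\wt G_x$ contains the full diagonal group
$\mu_p^4$. So the exponent vectors of the monomials of $\phi$ are congruent
modulo $p$. No variable divides $\phi$, since $\wt X$ is irreducible and
singular. Hence $\phi$ is a series in $z_1^p,\ldots,z_4^p$. It follows that
$p=2$ and that $\phi$ has no cubic terms. Thus $\phi$ contains two squares, say
$z_3^2$ and $z_4^2$; in particular, $z_1=z_2=0$ is a curve. It also contains
some monomials $z_1^{2a}$ and $z_2^{2b}$, as otherwise $\wt X$ would be singular
along an axis. These four monomials have the same weight. So every square $t$
in $\wt G_x$ satisfies $t_3=t_4=t_1^a=t_2^b$, and we take $\wt H$ to be the
subgroup of squares.
\end{proof}

\section{Reflections}\label{sec-mirrors}

Let $X$ be a $G\QQ$-Fano threefold. The \emph{degree} of a divisor $D$ is
$K_X^2\cdot D$. Since $\rho^G(X)=1$, an invariant divisor of positive degree is
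ample, and one of degree zero is torsion. We first remove this torsion.

\begin{lem}\label{lem-cover}
There are a finite abelian group $G'$ surjecting onto $G$ and a $G'\QQ$-Fano
threefold on which every invariant Weil divisor of degree zero is principal.
\end{lem}

\begin{proof}
Let $\Lambda$ be the group of invariant Weil divisors on $X$ modulo divisors of
invariant functions. A function with invariant divisor is semi-invariant, and
every character of $G$ occurs in $\CC(X)$. So the kernel of $\Lambda\to\Cl(X)$
is the character group of $G$. Thus $\Lambda$ is finitely generated, and
$|G|\leq|\Lambda_{\mathrm{tors}}|$.

Suppose that an invariant divisor $D$ has finite order $m>1$ in $\Cl(X)$, and
write $mD=\dv f$. The normalization $X'$ of $X$ in $\CC(X)(f^{1/m})$ is a
cyclic cover of degree $m$, \'etale over the smooth locus. So $X'$ is a
terminal Fano threefold; see \cite[Proposition~5.20]{KM98}. As $f$ is
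semi-invariant, the lifts of the elements of $G$ form a group
$G'\subset G\times\CC^\times$ of order $m|G|$. The $G'$-invariant divisors and
functions on $X'$ are exactly the pullbacks of the $G$-invariant ones on $X$.
Hence $X'$ is a $G'\QQ$-Fano threefold with the same group $\Lambda$. By the
bound on $|G|$, this construction can be repeated only finitely many times.
\end{proof}

\begin{setting}\label{setting}
In this section and the next, $X$ is from now on a $G\QQ$-Fano threefold on
which every invariant Weil divisor of degree zero is principal.
\end{setting}

A \emph{reflection} is a non-zero element of $G$ that fixes a prime divisor
pointwise. The reduced sum $E$ of the $G$-orbit of such a divisor is a
\emph{mirror}. All components of $E$ have the same pointwise stabilizer $I_E$,
which is cyclic. Since fixed loci are smooth outside $\Sing(X)$, so is $E$. Two
distinct mirrors $E$ and $E'$ are ample, so they meet along a curve, and $E+E'$
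is singular there. Therefore
\begin{equation}\label{eq-disjoint}
I_E\cap I_{E'}=0.
\end{equation}

Fix a prime $\ell$. An \emph{$\ell$-mirror} is a mirror $E$ such that $\ell$
divides $|I_E|$. Let $E_1,\ldots,E_k$ be all the $\ell$-mirrors, let $w_i$ be
the degree of $E_i$, and choose $e_i\in I_{E_i}$ of order $\ell$. For $i\neq j$,
let $\alpha_{ij}$ and $\alpha_{ji}$ be the coprime positive integers with
$\alpha_{ij}w_i=\alpha_{ji}w_j$. For a prime $q$ with valuation $v_q$, we have
\begin{equation}\label{eq-valuation}
q\nmid\alpha_{ij}\quad\text{if }v_q(w_j)\leq v_q(w_i).
\end{equation}
By Setting~\ref{setting}, there are a function $u_{ij}$ and a character
$\chi_{ij}$ of $G$ with
\[
\dv u_{ij}=\alpha_{ij}E_i-\alpha_{ji}E_j,\qquad
g^*u_{ij}=\chi_{ij}(g)u_{ij}.
\]

\begin{lem}\label{lem-characters}
Put $s=\rr_\ell(G)$.
\begin{enumerate}
\item If $x\notin E_i\cup E_j$, then $\chi_{ij}$ is trivial on $G_x$. In
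particular, $\chi_{ij}(e_m)=1$ for $m\neq i,j$.
\item The character $\chi_{ij}$ is non-trivial on $G[\ell]$.
\item We have $k\leq s+1$. If $k\geq1$, the elements of $G[\ell]$ that fix a
point outside $E_1\cup\cdots\cup E_k$ lie in a subspace $W$ of dimension
$s+1-k$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) holds because $u_{ij}$ is regular and non-zero at $x$. At a general
point of $E_i$, the element $e_i$ multiplies a suitable local equation of $E_i$
by a primitive $\ell$-th root of unity. So $\chi_{ij}(e_i)\neq1$ if
$\ell\nmid\alpha_{ij}$. Since $\chi_{ji}=\chi_{ij}^{-1}$ and
$\alpha_{ij},\alpha_{ji}$ are coprime, this gives (2).

For (3), number the mirrors so that $v_\ell(w_k)$ is minimal. By
\eqref{eq-valuation} and (1), for $i,j<k$ we have $\chi_{ik}(e_j)\neq1$ exactly
when $i=j$. So the $k-1$ characters $\chi_{ik}$ are linearly independent on
$G[\ell]$. Take $W$ to be their common kernel.
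\end{proof}

\begin{lem}\label{lem-two-mirrors}
Let $H$ be planar at $x$, with $\rr_\ell(H)=2$. Then there are two distinct
$\ell$-mirrors $E_i$ and $E_j$ through $x$ whose pullbacks to $\wt X$ are
$\dv z_1$ and $\dv z_2$, and $H[\ell]=\langle e_i,e_j\rangle$.
\end{lem}

\begin{proof}
The group $\wt H$ embeds into $(\CC^\times)^2$ and has $\rr_\ell(\wt H)=2$. By
Definition~\ref{def-planar}, it contains $(\zeta,1,1,\ldots)$ and
$(1,\zeta,1,\ldots)$, where $\zeta$ has order $\ell$. These two elements fix
the curve $z_1=z_2=0$ pointwise, so their images form a basis of $H[\ell]$. The
images are reflections, and they belong to distinct mirrors $E_i$ and $E_j$
because the groups $I_E$ are cyclic.

The divisor $\dv z_1$ is the fixed scheme of $(\zeta,1,1,\ldots)$. So it is
reduced, and by \eqref{eq-disjoint} it is contained in the pullback of $E_i$.
Any further component of this pullback would meet the Cartier divisor $\dv z_1$
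in a curve. This is impossible, since the pullback is smooth outside $\wt x$.
The same applies to $E_j$.
\end{proof}

\section{Group action on Fano threefolds}\label{sec-fano}

In this section, we prove that $c(G)\leq3$ in Setting~\ref{setting}. This is
clear if $\rr(G)\leq3$, so we assume that $\rr(G)\geq4$. Let $p$ be the largest
prime with $\rr_p(G)\geq4$, and write $G=P\times Q$, where $P$ is the $p$-part.
If $Q$ is cyclic, Corollary~\ref{cor-cyclic} applies. So we also assume that
$Q$ is not cyclic.

\begin{lem}\label{lem-dichotomy}
Every non-zero $g\in Q$ satisfies one of the following:
\begin{enumerate}
\item[\textup{(a)}] $g\in I_E$ for a mirror $E$ with $c(P/(P\cap I_E))\leq2$;
\item[\textup{(b)}] $p=2$, $\rr(P)=4$, and $\langle g\rangle+2P$ is contained
in a group $H$ that is planar at some point $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $F\neq X$ as in Proposition~\ref{prop-fixed}. If $F$ is a surface, we get
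(a). If $F$ is a point, Lemma~\ref{lem-terminal}(2) gives (b). If $F$ is a
curve, let $x\in F$ be general and put $H=G_x$, as in Example~\ref{ex-curve}.
Since $\rr(H)\leq2$, the group $P|_F=P/(P\cap H)$ is not cyclic. Its complexity
is at most $1$, so it is $(2,2)$, and (b) follows.
\end{proof}

\begin{proposition}\label{prop-case-a}
If every non-zero $g\in Q$ satisfies \textup{(a)}, then $G\simeq(3,3,6,6)$.
\end{proposition}

\begin{proof}
Choose a prime $\ell$ with $s=\rr_\ell(Q)\geq2$. Each subgroup of order $\ell$
has its own $\ell$-mirror, so Lemma~\ref{lem-characters}(3) gives
$1+\ell+\cdots+\ell^{s-1}\leq s+1$. Hence $\ell=s=2$.

Suppose that $g\in Q$ and $2g\neq0$. The elements of $g+Q[2]$ are reflections
with the same non-zero double. By \eqref{eq-disjoint}, they lie in a single
cyclic group $I_E$, which then contains $Q[2]$. This is absurd, so
$Q\simeq(2,2)$.

Now $p$ is odd. For a mirror $E$ as in (a), the $p$-group $P/(P\cap I_E)$ has
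rank at least $3$ and complexity at most $2$, so it is $(3,3,3)$. Thus $p=3$,
$\rr(P)=4$, and $3P\subset I_E$. There are three such mirrors, so $3P=0$ by
\eqref{eq-disjoint}.
\end{proof}

\begin{proposition}\label{prop-case-b}
If some non-zero $g\in Q$ satisfies \textup{(b)}, then $c(G)<3$ or
$G\simeq(2,6,6,6)$.
\end{proposition}

\begin{proof}
We have $p=2$, $\rr(P)=4$, and $\rr(2P)\leq2$. By the choice of $p$, we also
have $\rr(Q)\leq3$. If $\rr(Q)\leq2$, then $G\simeq(2,2,2a,2b)$ and $c(G)<3$.
So assume that $A=G[\ell]$ has rank $3$ for an odd prime $\ell$. We use the
notation of Section~\ref{sec-mirrors} for the $\ell$-mirrors. Their number $k$
is at most $4$.

\emph{Step $1$. We have $k\geq2$.}
The group $G$ has $15$ involutions. By Lemma~\ref{lem-characters}(3), there are
at most five $2$-mirrors, so some involution is not a reflection. Apply
Proposition~\ref{prop-fixed} to this involution and the $\ell$-group $A$. We
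get either a curve $F$ with $A|_F$ cyclic, or a point fixed by $A$. In both
cases, a subgroup $(\ZZ/\ell)^2$ fixes a curve pointwise; in the second case,
this is Lemma~\ref{lem-terminal}(1). Example~\ref{ex-curve} and
Lemma~\ref{lem-two-mirrors} give $k\geq2$.

\emph{Step $2$. We have $\ell=3$ and $k=4$, and any three of the $e_i$ span
$A$.}
Let $g\in A$ be neither zero nor a reflection, and take $x$ and $H$ as in (b).
If $x$ lies on some $E_m$, then $H$ contains both $g$ and $e_m$. By
Lemma~\ref{lem-two-mirrors}, we then have $g\in\langle e_i,e_j\rangle$ for some
$i,j$. Otherwise, $g$ lies in the subspace $W$ of dimension $4-k$ from
Lemma~\ref{lem-characters}(3). Thus the projective plane $\PP(A)$ over
$\FF_\ell$ is covered by $\PP(W)$ and the lines joining the $k$ distinct points
$[e_i]$. Counting points, we get
\[
\ell^2+\ell+1\leq k+\binom k2(\ell-1)+\frac{\ell^{4-k}-1}{\ell-1}.
\]
For $k=2,3,4$, the right-hand side equals $2\ell+2$, $3\ell+1$, $6\ell-2$,
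respectively. As $\ell$ is odd, this forces $k=4$ and $\ell=3$. If three of the
$[e_i]$ were collinear, the lines would cover at most $4+1+3\cdot2=11$ of the
$13$ points. This proves the claim.

We note two consequences. First, by Lemma~\ref{lem-characters}(1) and (2),
\begin{equation}\label{eq-general}
\chi_{ij}(e_m)\neq1\quad\text{if and only if}\quad m\in\{i,j\}.
\end{equation}
Second, a point $x$ as in (b) lies on at most two of the $E_i$, because
$\rr(H)\leq2$.

\emph{Step $3$. We have $6G=0$.}
Otherwise, $6G$ contains an element $h$ of prime order $q$. Write $h=h_0+3g$
with $h_0\in2P$ and $g\in Q$. We are free to add elements of $A$ to $g$. Number
the mirrors so that $v_q(w_4)$ is minimal. By \eqref{eq-general}, after adding
a multiple of $e_2$ and then a multiple of $e_3$ to $g$, we may assume that
\[
\chi_{12}(g)\neq1,\qquad\chi_{13}(g)\neq1,\qquad\chi_{23}(g)\neq1.
\]
Indeed, each condition excludes at most one of the three multiples.

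Let $g'$ be one of $g$, $g+e_4$, $g+2e_4$. It satisfies the same three
conditions. By Lemma~\ref{lem-characters}(1), each fixed point of $g'$ lies on
at least two of $E_1,E_2,E_3$. So $g'$ is neither zero nor a reflection, and
(b) gives a point $x$ and a planar group $H$ containing $g'$ and $h=h_0+3g'$.
Since $x$ lies on at most two of the $E_i$, it misses exactly $E_4$ and one
$E_j$ with $j\leq3$. Hence $\chi_{j4}(g')=\chi_{j4}(h)=1$. As
$\chi_{j4}(e_4)\neq1$, the three choices of $g'$ give three different values of
$j$.

The values $j=1,2$ show that $\chi_{14}(h)=\chi_{24}(h)=1$. Now take $x$ and
$H$ for $j=3$. The $3$-mirrors through $x$ are $E_1$ and $E_2$. By
Lemma~\ref{lem-two-mirrors}, we may assume that their pullbacks to $\wt X$ are
$\dv z_1$ and $\dv z_2$. So for $i=1,2$, the pullback of $u_{i4}$ is
$z_i^{\alpha_{i4}}$ times a unit. Lift $h$ to an element $t\in\wt H$ whose
order is a power of $q$. Then $t_i^{\alpha_{i4}}=\chi_{i4}(h)=1$, while
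$q\nmid\alpha_{i4}$ by \eqref{eq-valuation}. Hence $t_1=t_2=1$, so $t$ is
trivial and $h=0$, a contradiction.

Thus $6G=0$, and $G\simeq(\ZZ/2)^4\times(\ZZ/3)^3\simeq(2,6,6,6)$.
\end{proof}

The groups $(3,3,6,6)$ and $(2,6,6,6)$ have complexity $3$, so we have proved
the following.

\begin{corollary}\label{cor-fano}
In Setting~\ref{setting}, we have $c(G)\leq3$. \qed
\end{corollary}

\section{Groups of K3 type}\label{sec-k3}

It remains to realize the four exceptional groups. We use the Fermat
hypersurfaces from \cite{Lo24}.

\begin{lem}\label{lem-k3}
The groups \eqref{eq-four} are of K3 type.
\end{lem}

\begin{proof}
Let $G=(d_1,d_2,d_3,d_4)$ be one of them, and put $d=d_4$. Then $G$ acts
faithfully on
\[
X=\{x_0^d+x_1^{d_1}+x_2^{d_2}+x_3^{d_3}+x_4^{d_4}=0\}
\subset\PP(1,d/d_1,d/d_2,d/d_3,d/d_4),
\]
multiplying $x_1,\ldots,x_4$ by roots of unity. In the order of
\eqref{eq-four}, the threefold $X$ has $0$, $0$, $3$, or $2$ singular points,
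all of the terminal type $\frac12(1,1,1)$. The affine cone over $X$ is a
four-dimensional hypersurface with an isolated singularity. Such a singularity
is factorial \cite[XI, Corollaire~3.14]{Gr68}, so $\Cl(X)\simeq\ZZ$. Since
$\sum1/d_i=1$, adjunction gives $\OO_X(-K_X)\simeq\OO_X(1)$. Thus $X$ is a
$G\QQ$-Fano threefold.

The invariant surface $S=\{x_0=0\}\in|-K_X|$ is smooth apart from points of
type $A_1$ at $\Sing(X)$, and $K_S\sim0$. Finally, $\mathrm{H}^1(S,\OO_S)=0$
because $\mathrm{H}^1(X,\OO_X)=\mathrm{H}^2(X,\OO_X(K_X))=0$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm-all-dim}]
Apply Corollary~\ref{cor-cyclic} to a smooth projective model of $X$ on which
$G$ acts biregularly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-complexity}]
We may assume that $X\to Z$ is a $G\QQ$-Mori fiber space. Suppose that
$\dim Z>0$. Then $Z$ and a general fiber are rational, of dimensions $1$ and
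$2$ in some order. Let $K$ be the kernel of the action of $G$ on $Z$; it acts
faithfully on a general fiber. The groups in Proposition~\ref{prop-curves} have
complexity at most $1$, and those in Theorem~\ref{thm-surfaces} have complexity
at most $2$. By Lemma~\ref{lem-subadditive}, we get
$c(G)\leq c(K)+c(G/K)\leq3$.

If $Z$ is a point, take $G'$ as in Lemma~\ref{lem-cover}. Then
$c(G)\leq c(G')\leq3$ by Lemma~\ref{lem-subadditive} and
Corollary~\ref{cor-fano}. In both cases, Lemma~\ref{lem-list} gives the list of
groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-complexity} and Lemma~\ref{lem-k3}, the group $G$ is of
product type or of K3 type. So one of the first two alternatives always holds.
\end{proof}

\end{document}
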